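\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notterm}[thm]{Notation and Terminology}

\begin{document}

\title{Syzygies of secant varieties of curves by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the secant variety of a smooth linearly normal curve of genus $g$ and degree at least $2g+3+p$ satisfies $N_{3,p}$. It rests on Serre duality, the K\"unneth formula and interpolation at general points, and it applies equally to the higher secant varieties.
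\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero. Let $C\subset\P^r$ be a smooth projective curve of genus $g$, embedded by the complete linear system of a line bundle $L$. Write $\Sigma_k$ for the closure of the union of the linear spaces spanned by $k+1$ points of $C$.

Green \cite{green} proved that $C=\Sigma_0$ satisfies $N_{2,p}$ when $\deg L\geq 2g+1+p$, and Sidman and Vermeire \cite{sv} conjectured an analogue for every $\Sigma_k$. The statement about the syzygies of $\Sigma_1$ is the main theorem of Vermeire's papers \cite[Theorem 4.5]{ver}, \cite{ver2}; a letter of R.~Yang is also credited with this case in \cite{enp}. Ein, Niu and Park then obtained the general result.

\begin{thm}[\cite{ver}, \cite{enp}]\label{main}
Let $k,p\geq0$. If $\deg L\geq 2g+2k+1+p$, then $\Sigma_k$ satisfies $N_{k+2,p}$ and is projectively normal. In particular, $\Sigma_1$ satisfies $N_{3,p}$ whenever $\deg L\geq 2g+3+p$.
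\end{thm}

\begin{remark}
Put $V=H^0(C,L)$ and $S=\Sym V$. A variety with homogeneous ideal $I\subset S$ satisfies $N_{d,p}$ if $\Tor_i^S(I,\Bbbk)_m=0$ for $0\leq i\leq p-1$ and $m\neq d+i$. Some authors define the condition using the section ring. By projective normality, the theorem holds in that sense too.
\end{remark}

The earlier proofs pass through Bertram's resolution of $\Sigma_k$ \cite{bertram}, a projective bundle over the symmetric product $C_{k+1}$. The shortest route known to us has two parts. The first is the reduction of Choi, Lacini, Park and Sheridan \cite{clps}. They study the resolution, prove that $\Sigma_k$ is normal, and compute the higher direct images of the ideal of the exceptional divisor. This turns the problem into a vanishing statement on $C_{k+1}$. The second part is the proof of that statement in \cite[\S4]{enp}, which builds on Rathmann's method \cite{rathmann} for Cartesian powers of $C$.

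We replace both parts. For the reduction, we restrict polynomials to secant planes and obtain an exact sequence relating the ideals of $\Sigma_k$ and $\Sigma_{k-1}$ (Proposition~\ref{ideals}). No sheaf on $\Sigma_k$ appears, and nothing has to be known about its singularities. For the vanishing, we interpolate at $h^0(L)$ general points to embed the relevant kernel bundle in a direct sum of line bundles (Lemma~\ref{interp}). Serre duality and the K\"unneth formula then give the sharp bound directly. No earlier theorem on syzygies or secant varieties is used; Green's theorem is reproved as the first step of the induction.

Several ingredients are borrowed. The vanishing statement is that of \cite{ver} and \cite{enp}. The module $N$ below, and the deduction of its generation from the vanishing, appear in \cite{clps}. Describing the equations of lowest degree by polarization is the method of prolongation \cite{ss}. Dualizing and then using general points is Green's strategy for $k=0$, and duality on symmetric products is applied to secant varieties in \cite{ckp}. Lemma~\ref{interp} is a variant of a sequence of Lazarsfeld \cite[1.4.1]{laz}, which Vermeire adapted to pairs of points (see Remark~\ref{compare}). Related recent work includes \cite{akp}, where line bundles without cohomology give Ulrich sheaves on $\Sigma_k$, and \cite{nw}, on Green's theorems for symmetric products. Our contribution is the proof of the vanishing through Lemma~\ref{interp}, together with the direct passage to ideals.

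The preprint \cite{ver} also contains statements on varieties of higher dimension, which its author marks as unfinished. We do not prove those statements; see \cite{clps} and \cite{lacini} for what is known.

\section{Preliminaries}

An exact sequence of vector bundles $0\to M\to Q\to E\to0$ gives, for each $m\geq0$, an exact Koszul complex
\begin{equation}\label{koszul}
0\to\wedge^mM\to\wedge^mQ\to\wedge^{m-1}Q\otimes E\to\wedge^{m-2}Q\otimes S^2E\to\cdots\to S^mE\to0.
\end{equation}
We begin with a standard consequence (compare \cite[Theorem 5.1.2]{weyman}).

\begin{prop}\label{basic}
Let $0\to M\to V\otimes\O_Y\to E\to0$ be an exact sequence of vector bundles on a projective variety $Y$, let $A$ be a line bundle, and let $p\geq0$. Suppose that
\begin{equation}\label{van}
H^i(Y,\wedge^jM\otimes A)=0\quad\text{for } i\geq1 \text{ and } 0\leq j\leq i+p.
\end{equation}
Then the graded $S$-module $N=\bigoplus_{m\geq0}H^0(Y,S^mE\otimes A)$ has $\Tor_i^S(N,\Bbbk)_m=0$ for $i\leq p$ and $m>i$. In particular, $N$ is generated in degree $0$.
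\end{prop}

\begin{proof}
Take $Q=V\otimes\O_Y$ in \eqref{koszul} and twist by $A$. We first show, by induction on $m$, that $S^mE\otimes A$ has no higher cohomology. The inductive hypothesis covers all terms between the first and the last, so
\[
H^i(S^mE\otimes A)\cong H^{i+m}(\wedge^mM\otimes A)=0\quad\text{for } i\geq1.
\]
The twisted complex is therefore an acyclic resolution of $\wedge^mM\otimes A$. Its global sections form the degree $m$ part of the Koszul complex of $N$. Hence
\[
\Tor_i^S(N,\Bbbk)_m\cong H^{m-i}(\wedge^mM\otimes A),
\]
which vanishes by \eqref{van} when $m>i$ and $i\leq p$.
\end{proof}

\begin{notterm}\label{notation}
For $n\geq0$, let $J_n\subset S$ be the ideal of polynomials that vanish on every subspace of $V^*$ spanned by $n$ distinct points of $C$. Thus $J_0=S_+$ is the irrelevant ideal, and $J_{k+1}$ is the ideal of $\Sigma_k$. Only $n\leq2$ is needed for the first secant variety.

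Fix $n\geq1$. The symmetric product $C_n$ is the smooth variety of effective divisors of degree $n$, and $C_0$ is a point. Addition of divisors gives finite flat maps
\[
q:C^n\to C_n,\qquad \sigma:C\times C_{n-1}\to C_n.
\]
The non-reduced divisors form a divisor $\Delta\subset C_n$. We have $q^*\Delta=2\sum_{i<j}\Delta_{ij}$, where the $\Delta_{ij}\subset C^n$ are the diagonals. A line bundle $B$ on $C$ determines two bundles on $C_n$:
\begin{itemize}
\item the bundle $E_B=\sigma_*(B\boxtimes\O)$ of rank $n$, with fiber $H^0(B|_\xi)$ at $\xi$;
\item the line bundle $T_B=(q_*B^{\boxtimes n})^{\mathfrak S_n}$, with $q^*T_B=B^{\boxtimes n}$.
\end{itemize}
They satisfy $T_{B\otimes B'}=T_B\otimes T_{B'}$, $\sigma^*T_B=B\boxtimes T_B$, and $T_{\O(x)}=\O(x+C_{n-1})$ for $x\in C$.

From now on $\deg L\geq2g+2n-1$, and we put
\[
E=E_L,\qquad A=T_L(-\Delta),\qquad N=\bigoplus_{m\geq0}H^0(C_n,S^mE\otimes A).
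\]
Since $H^1(L(-\xi))=0$ for all $\xi\in C_n$, evaluation gives an exact sequence of vector bundles $0\to M\to V\otimes\O\to E\to0$.

We also use the standard formula (see \cite[Remark 3.3]{enp})
\begin{equation}\label{canonical}
\det E\otimes\omega_{C_n}\cong A\otimes T_{\omega_C}.
\end{equation}
Indeed, the natural maps $q^*E\to\bigoplus\pr_i^*L$ and $q^*\Omega_{C_n}\to\bigoplus\pr_i^*\omega_C$ both have Vandermonde determinant, with divisor $\sum_{i<j}\Delta_{ij}$. Each determinant is alternating under $\mathfrak S_n$, so their product descends to \eqref{canonical}.
\end{notterm}

The next proposition is all that we need to know about secant varieties.

\begin{prop}\label{ideals}
There is an exact sequence of graded $S$-modules
\[
0\to J_n\to J_{n-1}\to N(-n)
\]
whose last map is surjective in degree $n$. Moreover, $J_n$ contains no nonzero form of degree at most $n$.
\end{prop}

\begin{proof}
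Let $R_n=\bigoplus_m H^0(C_n,S^mE)$, and let $\rho:S\to R_n$ be the natural map. Consider a point $\xi=y_1+\dots+y_n$ of $U=C_n\setminus\Delta$. Choosing a basis $t_i$ of each $L|_{y_i}$ lifts $y_i$ to a vector $\hat y_i\in V^*$, and identifies the fiber of $\Sym E$ at $\xi$ with $\Bbbk[t_1,\dots,t_n]$. In these terms
\begin{equation}\label{restrict}
\rho(F)(\xi)=F(t_1\hat y_1+\dots+t_n\hat y_n).
\end{equation}
Hence $\ker\rho=J_n$. If $F\in J_{n-1}$, then \eqref{restrict} vanishes when any $t_i$ is set to zero, so it is divisible by $t_1\cdots t_n$.

Next we identify the sections that have this divisibility property. On $U$ we have $A=T_L$, and $t_1\otimes\dots\otimes t_n\mapsto t_1\cdots t_n$ defines a map $\nu:A|_U\to S^nE|_U$. We claim that $\nu$ extends to a nowhere vanishing map on $C_n$. Over $C^n$, the kernels of the surjections $H^0(L|_\xi)\to H^0(L|_{\xi-y_i})$ form a line subbundle $L_i\subset q^*E$. Evaluation at $y_i$ identifies $L_i$ with $(\pr_i^*L)(-\sum_{j\neq i}\Delta_{ij})$. The multiplication map
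\[
q^*A=L_1\otimes\dots\otimes L_n\longrightarrow q^*S^nE
\]
extends $q^*\nu$. It vanishes nowhere, because a product of nonzero linear forms is nonzero. As $q$ is finite and surjective and $C_n$ is smooth, $\nu$ has neither poles nor zeros. This proves the claim.

Multiplication by $\nu$ now makes $S^{m-n}E\otimes A$ a subbundle of $S^mE$, understood to be zero for $m<n$. A section lies in a subbundle as soon as it does so on a dense open set. Therefore
\begin{equation}\label{divisible}
N(-n)=\{f\in R_n:\ t_1\cdots t_n \text{ divides } f(\xi) \text{ for all } \xi\in U\}.
\end{equation}
Thus $\rho(J_{n-1})\subset N(-n)$, which gives the exact sequence.

Finally, forms $F$ of degree $n$ correspond to symmetric $n$-linear forms $\phi$ on $V^*$ by $F(v)=\phi(v,\dots,v)/n!$. By the K\"unneth formula, the space of such $\phi$ is $(V^{\otimes n})^{\mathfrak S_n}=H^0(T_L)$. The coefficient of $t_1\cdots t_n$ in \eqref{restrict} is $\phi(\hat y_1,\dots,\hat y_n)$, the value of the section $\phi$ at $\xi$. So $F\in J_n$ forces $\phi=0$. Hence $J_n$ is zero in degree $n$, and therefore in lower degrees.

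Every other coefficient in \eqref{restrict} is a multiple of a value of $\phi$ with some $\hat y_i$ repeated. These coefficients vanish if $\phi$ vanishes on $\Delta$, that is, if $\phi\in H^0(A)=N_0$. In that case $\rho(F)=\nu(\phi)$, and setting $t_n=0$ shows that $F\in J_{n-1}$. This proves surjectivity in degree $n$.
\end{proof}

\section{The Vanishing Condition}

We now verify \eqref{van} on $C_n$. Put $h=\dim V$, and choose general points $x_1,\dots,x_h\in C$. We need only that they impose independent conditions on $V$, and that any $g$ of them impose independent conditions on $H^0(\omega_C)$.

\begin{lemma}\label{interp}
Let $\eta=L(-x_1-\dots-x_h)$ and $Q=\bigoplus_{i=1}^hT_{\O(-x_i)}$. There is an exact sequence of vector bundles on $C_n$
\[
0\to M\to Q\to E_\eta\to0.
\]
\end{lemma}

\begin{proof}
The map $\sigma$ sends $\{x_i\}\times C_{n-1}$ isomorphically onto the divisor $X_i=x_i+C_{n-1}$. Applying the exact functor $\sigma_*(-\boxtimes\O)$ to $0\to\eta\to L\to\bigoplus L|_{x_i}\to0$ therefore gives
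\[
0\to E_\eta\to E\to\bigoplus_i L|_{x_i}\otimes\O_{X_i}\to0.
\]
Evaluation identifies $V$ with $\bigoplus L|_{x_i}$. Under this identification, the composite $V\otimes\O\to E\to E/E_\eta$ is the direct sum of the restriction maps $\O\to\O_{X_i}$. So the preimage of $E_\eta$ in $V\otimes\O$ is $\bigoplus\O(-X_i)=Q$. This preimage maps onto $E_\eta$ with kernel $M$.
\end{proof}

The second lemma is a weak form of the usual cohomology computations for tautological bundles (compare \cite{krug}).

\begin{lemma}\label{kunneth}
Let $\eta$ and $B$ be any line bundles on $C$ with $H^0(B)=0$. Then $H^t(C_n,E_\eta^{\otimes s}\otimes T_B)=0$ whenever $s,t\geq0$ and $s+t<n$.
\end{lemma}

\begin{proof}
If $s=0$, the group is a summand of $H^t(C^n,B^{\boxtimes n})$, which is zero for $t<n$ by the K\"unneth formula. For $n\leq2$ the only other case is
\[
H^0(C_2,E_\eta\otimes T_B)=H^0(\eta\otimes B)\otimes H^0(B)=0.
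\]
This already suffices for the first secant variety.

In general, let $s\geq1$ and use induction on $n$. By the projection formula, the group is $H^t(C\times C_{n-1},G)$, where $G=(\eta\boxtimes\O)\otimes\sigma^*(E_\eta^{\otimes(s-1)}\otimes T_B)$. On a fiber $\{y\}\times C_{n-1}$, evaluation at $y$ maps $\sigma^*E_\eta$ onto a trivial line bundle, with kernel $E_{\eta(-y)}$. So the restriction of $G$ to this fiber has a filtration with quotients $E_{\eta(-y)}^{\otimes s'}\otimes T_B$, where $s'\leq s-1$. By induction, these have no cohomology in degrees at most $t$. Hence $R^i\pr_{1*}G=0$ for $i\leq t$, and so $H^t(G)=0$.
\end{proof}

\begin{prop}\label{vanishing}
If $p\geq0$ and $\deg L\geq2g+2n-1+p$, then
\[
H^i(C_n,\wedge^jM\otimes A)=0\quad\text{for } i\geq1 \text{ and } 0\leq j\leq i+p.
\]
\end{prop}

\begin{proof}
We may assume $i\leq n$. Put $a=n-i$ and $b=h-n-j$. Riemann--Roch gives $h\geq g+2n+p$, so
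\[
0\leq a<n\quad\text{and}\quad b\geq g+a.
\]
Since $M$ has rank $h-n$, we have $\wedge^jM^*\cong\wedge^bM\otimes\det E$. By Serre duality and \eqref{canonical}, the group in question is dual to $H^a(\wedge^bM\otimes T_{\omega_C})$. Resolve $\wedge^bM$ by the complex \eqref{koszul} attached to Lemma~\ref{interp}. It is then enough to show that
\[
H^{a-s}(C_n,\ S^sE_\eta\otimes\wedge^{b-s}Q\otimes T_{\omega_C})=0\quad\text{for } 0\leq s\leq a.
\]
The bundle $\wedge^{b-s}Q\otimes T_{\omega_C}$ is a direct sum of line bundles $T_{\omega_C(-D)}$, where $D$ consists of $b-s\geq g$ of the points $x_1,\dots,x_h$. For each such $D$ we have $H^0(\omega_C(-D))=0$. As $S^sE_\eta$ is a summand of $E_\eta^{\otimes s}$ and $s+(a-s)<n$, Lemma~\ref{kunneth} applies.
\end{proof}

\begin{remark}\label{compare}
For $n=2$, the sequence in \cite[Lemma 4.4]{ver} uses only $h-3$ points and has the direct sum of line bundles as its last term. Its exactness requires the remaining net to be very ample. That net has degree $g+2$, so it is not very ample when $g\geq2$. With all $h$ points the direct sum moves to the middle, and no positivity is required of $\eta$.
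\end{remark}

\section{Main Results}

Propositions~\ref{basic}, \ref{ideals} and \ref{vanishing} combine as follows.

\begin{cor}\label{sequence}
Let $n\geq1$, $p\geq0$ and $\deg L\geq2g+2n-1+p$. Then the sequence
\[
0\to J_n\to J_{n-1}\to N(-n)\to0
\]
is exact, and $\Tor_i^S(N(-n),\Bbbk)_m=0$ for $i\leq p$ and $m>n+i$.
\end{cor}

\begin{proof}
The vanishing follows from Propositions~\ref{basic} and \ref{vanishing}. In particular $N(-n)$ is generated in degree $n$, so the last map of Proposition~\ref{ideals} is surjective.
\end{proof}

\subsection{Syzygies}

\begin{thm}\label{syzygies}
If $k,p\geq0$ and $\deg L\geq2g+2k+1+p$, then $\Sigma_k$ satisfies $N_{k+2,p}$.
\end{thm}

\begin{proof}
We show by induction on $n$, for $0\leq n\leq k+1$, that
\[
\Tor_i^S(J_n,\Bbbk)_m=0\quad\text{for } i\leq p-1 \text{ and } m>n+1+i.
\]
For $J_0=S_+$ this follows from the Koszul resolution of $\Bbbk$. For $1\leq n\leq k+1$, Corollary~\ref{sequence} gives an exact sequence
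\[
\Tor_{i+1}^S(N(-n),\Bbbk)_m\to\Tor_i^S(J_n,\Bbbk)_m\to\Tor_i^S(J_{n-1},\Bbbk)_m.
\]
In the stated range, the left term vanishes by the same corollary and the right term vanishes by induction.

By Proposition~\ref{ideals}, the ideal $J_{k+1}$ of $\Sigma_k$ is zero in degrees below $k+2$. Hence $\Tor_i^S(J_{k+1},\Bbbk)_m$ also vanishes for $m<k+2+i$.
\end{proof}

\subsection{Projective Normality}

Normality played no part above. It follows from the same exact sequence, and completes the proof of Theorem~\ref{main}.

\begin{cor}\label{normal}
If $\deg L\geq2g+2k+1$, then $\Sigma_k$ is projectively normal.
\end{cor}

\begin{proof}
Keep the notation of the proof of Proposition~\ref{ideals}, and put $R_0=\Bbbk$. We show by induction that $\rho:S\to R_n$ is surjective for $0\leq n\leq k+1$. The case $n=0$ is clear.

For $n\geq1$, the restrictions $H^0(L|_{y+\xi})\to H^0(L|_\xi)$ define a map from $\sigma^*E$ to the pullback of the corresponding bundle on $C_{n-1}$. Since $H^0(\O_C)=\Bbbk$, it induces a homomorphism of $S$-algebras $R_n\to R_{n-1}$. Let $f$ be in the kernel. Taking $y=y_i$ shows that the value of $f$ at $y_1+\dots+y_n\in U$ vanishes when $t_i=0$. So $f\in N(-n)$ by \eqref{divisible}, and $f\in\rho(S)$ by Corollary~\ref{sequence}. As $S$ maps onto $R_{n-1}$, it maps onto $R_n$.

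Thus $S/J_{k+1}\cong R_{k+1}$. This is the ring of regular functions on the total space of $E^*$ over $C_{k+1}$. That space is a smooth irreducible variety, so the ring is integrally closed.
\end{proof}

\end{document}
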